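\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Convexity of the Bergman Kernels via Integration by Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Xiong's theorem that $\log K_{\Omega,\varphi}(z)$ is convex when the domain $\Omega\subset\mathbb{C}^n$ and the weight $\varphi$ are convex. The proof uses neither Berndtsson's subharmonicity theorem nor any $L^2$ existence or extension theorem. For a Lipschitz weight on $\mathbb{C}^n$, the kernel functions along a real line form an orbit of a group $e^{tT}$, and an integration by parts shows that $T$ is hyponormal.
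\end{abstract}

\maketitle

\section{Introduction}

For a domain $\Omega\subset\mathbb{C}^n$ and a continuous real function $\varphi$ on $\Omega$, let $L^2(\Omega,\varphi)$ be the Hilbert space with norm
\[
\|f\|_{\Omega,\varphi}^2:=\int_\Omega|f|^2e^{-\varphi},
\]
and let $A^2(\Omega,\varphi)$ be its closed subspace of holomorphic functions. Evaluation at $z\in\Omega$ is continuous on $A^2(\Omega,\varphi)$, so that $f(z)=\langle f,k_z\rangle$ for a unique $k_z\in A^2(\Omega,\varphi)$. The weighted Bergman kernel on the diagonal is
\begin{equation}\label{eq:extremal}
K_{\Omega,\varphi}(z):=\|k_z\|_{\Omega,\varphi}^2=\max\left\{|f(z)|^2:f\in A^2(\Omega,\varphi),\ \|f\|_{\Omega,\varphi}\leq1\right\}.
\end{equation}

This note gives an elementary proof of the following result.

\begin{theorem}[Xiong \cite{Xiong24}]\label{th:convex}
For every convex domain $\Omega\subset\mathbb{C}^n$ and every convex function $\varphi$ on $\Omega$, the function $\log K_{\Omega,\varphi}(z)$ is convex on $\Omega$.
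\end{theorem}

No boundedness or smoothness is assumed. As in \cite{Xiong24}, the constant $-\infty$ counts as a convex function; any other convex function on $\Omega$ is finite and continuous. If $\varphi\equiv-\infty$, then $K_{\Omega,\varphi}\equiv0$ and there is nothing to prove, so we take $\varphi$ finite from now on.

For $n=1$ and $\varphi=0$, the theorem amounts to the log-convexity of the hyperbolic density of a convex plane domain, which is due to Minda-Wright \cite{MW82} and Caffarelli-Friedman \cite{CF85} (see also Gustafsson \cite{Gustafsson90}). Xiong obtained the general case by applying Berndtsson's theorem \cite{Berndtsson06} on the subharmonic variation of Bergman kernels (see also Maitani-Yamaguchi \cite{MY04}) to a family of translates of $(\Omega,\varphi)$, and then passing from subharmonicity to convexity. An exposition can be found in Chen \cite[\S3.5]{Chen26}. The weight of that argument is carried by Berndtsson's theorem, which is proved by differentiating the kernels of varying spaces and applying H\"ormander's $L^2$ existence theorem \cite{Hormander65}, or else by means of the optimal Ohsawa-Takegoshi theorem (cf. Guan-Zhou \cite{GZ15}).

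We work instead in one fixed Hilbert space, on which the translations act. Call a convex function on $\mathbb{C}^n$ \emph{admissible} if it is smooth and each of its partial derivatives of positive order is bounded. A mollified Lipschitz convex function is an example. The main step is the following inequality.

\begin{theorem}\label{th:hyponormal}
Let $\varphi$ be admissible and $v\in\mathbb{C}^n$. Then $D:=\sum_jv_j\,\partial/\partial z_j$ is a bounded operator on $A^2(\mathbb{C}^n,\varphi)$, and its adjoint $T$ satisfies
\[
\|Df\|_{\mathbb{C}^n,\varphi}\leq\|Tf\|_{\mathbb{C}^n,\varphi},\ \ \ \forall\,f\in A^2(\mathbb{C}^n,\varphi).
\]
\end{theorem}

Taylor's formula gives $K_{\mathbb{C}^n,\varphi}(z+tv)=\|e^{tT}k_z\|^2$, and Theorem \ref{th:hyponormal} makes the right-hand side log-convex in $t\in\mathbb{R}$ by the Cauchy-Schwarz inequality. An approximation then gives Theorem \ref{th:convex}. Apart from basic facts on Hilbert spaces and Sobolev spaces, we use only Montel's theorem and the identity theorem.

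The individual tools are classical. Lemma \ref{lm:orbit} is the logarithmic convexity argument of Agmon-Nirenberg \cite{AN67}; for hyponormal generators, see Johnsen \cite{Johnsen18}. Formula \eqref{eq:Bochner} is a Bochner identity of the kind that underlies \cite{Hormander65}, and hence also \cite{Berndtsson06}. The idea of combining such an identity with the density of the range of a weighted Laplacian comes from the local approach to inequalities of Pr\'ekopa type, see Cordero-Erausquin, Fradelizi and Maurey \cite{CFM04} and Cordero-Erausquin \cite{Cordero05}. Differentiation and its adjoint on weighted spaces of entire functions were studied by Haslinger \cite{Haslinger18}. What we add is the reduction of Theorem \ref{th:convex} to Theorem \ref{th:hyponormal}, together with a direct proof of the latter.

\section{Convex functions and hyponormal operators}

A bounded operator $T$ on a Hilbert space is called \emph{hyponormal} if $\|T^*h\|\leq\|Th\|$ for all $h$. Thus Theorem \ref{th:hyponormal} says that the adjoint of $D$ is hyponormal.

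\begin{lemma}\label{lm:orbit}
If $T$ is hyponormal, then $t\mapsto\log\|e^{tT}h\|^2$ is convex on $\mathbb{R}$ for every $h$.
\end{lemma}

\begin{proof}
We may assume $h\neq0$. Set $u:=e^{tT}h$, $N(t):=\|u\|^2>0$ and $S:=T+T^*$. Then $N'=\langle Su,u\rangle$ and, since $2T=S+(T-T^*)$,
\[
N''=2\,\mathrm{Re}\,\langle Su,Tu\rangle=\|Su\|^2+\|Tu\|^2-\|T^*u\|^2\geq\|Su\|^2.
\]
Hence $(N')^2\leq\|Su\|^2\|u\|^2\leq N''N$, i.e., $(\log N)''\geq0$.
\end{proof}

\section{Integration by parts for convex weight functions}

In this section $\varphi$ is admissible. We write $L^2$ and $A^2$ for $L^2(\mathbb{C}^n,\varphi)$ and $A^2(\mathbb{C}^n,\varphi)$, and $P:L^2\rightarrow A^2$ for the orthogonal projection. Let $H^s$ be the usual unweighted Sobolev spaces on $\mathbb{R}^{2n}$, and set
\[
W:=\left\{u:e^{-\varphi/2}u\in H^s\text{ for all }s\right\}.
\]
Then $C_0^\infty\subset W\subset L^2\cap C^\infty$. By admissibility, $W$ is preserved by differentiation and by multiplication by the derivatives of $\varphi$.

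For a vector field $X$ with constant complex coefficients, put $X^\dagger u:=-\overline{X}u+(\overline{X}\varphi)u$. If $Y$ is another such field and $u,w\in W$, then
\begin{equation}\label{eq:parts}
\langle Xu,w\rangle=\langle u,X^\dagger w\rangle,\ \ \ \ \ \ YX^\dagger u=X^\dagger Yu+(Y\overline{X}\varphi)u.
\end{equation}
The first formula says that $\int X(u\bar{w}e^{-\varphi})=0$, which holds because $u\bar{w}e^{-\varphi}$ is a product of two $H^1$ functions. The second is the Leibniz rule. Finally, set $X_j:=\partial/\partial\bar{z}_j$ for $1\leq j\leq n$, and
\[
\Box:=\sum_{j=1}^nX_j^\dagger X_j=-\frac14\Delta+\sum_{j=1}^n\frac{\partial\varphi}{\partial z_j}\frac{\partial}{\partial\bar{z}_j}.
\]

\begin{lemma}\label{lm:density}
We have $A^2\subset W$, and $A^2$ is the orthogonal complement of\/ $\Box W$ in $L^2$.
\end{lemma}

\begin{proof}
We first show that every distributional solution $u\in L^2$ of $\Box u=0$ lies in $W$. The function $U:=e^{-\varphi/2}u\in H^0$ satisfies $\Delta U=RU$, where $R$ is a first order operator whose coefficients are bounded together with all their derivatives. If $U\in H^s$ for an integer $s\geq0$, then $(1-\Delta)U\in H^{s-1}$, so that $U\in H^{s+1}$ by Plancherel's theorem. Thus $u\in W$.

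If $u\in A^2$, then $\Box u=0$. Hence $u\in W$, and $\langle u,\Box w\rangle=\sum_j\langle X_ju,X_jw\rangle=0$ for all $w\in W$. Conversely, let $u\perp\Box W$. Since $\Box$ is formally self-adjoint and $C_0^\infty\subset W$, we have $\Box u=0$ as a distribution. Hence $u\in W$ and $\sum_j\|X_ju\|^2=\langle u,\Box u\rangle=0$, i.e., $u\in A^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:hyponormal}]
Let $f\in A^2$. By Lemma \ref{lm:density}, $f\in W$, so that $Df\in A^2$. Since $\overline{D}f=0$, we have $D^\dagger f=(\overline{D}\varphi)f$. Therefore $Tf:=PD^\dagger f$ defines a bounded operator on $A^2$, and $D=T^*$ by \eqref{eq:parts}.

Take any $w\in W$, and set $X_0:=D$, $u_0:=f$ and $u_j:=X_jw$ for $1\leq j\leq n$. Then $D^\dagger f+\Box w=\sum_{j=0}^nX_j^\dagger u_j$, and \eqref{eq:parts} gives
\begin{equation}\label{eq:Bochner}
\begin{split}
\|D^\dagger f+\Box w\|^2&=\sum_{j,k=0}^n\langle X_kX_j^\dagger u_j,u_k\rangle\\
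&=\sum_{j,k=0}^n\langle X_ku_j,X_ju_k\rangle+\int_{\mathbb{C}^n}\sum_{j,k=0}^n(X_k\overline{X}_j\varphi)\,u_j\bar{u}_k\,e^{-\varphi}.
\end{split}
\end{equation}
At a given point, write $\sum_k\bar{u}_kX_k=a+ib$ with real vectors $a$ and $b$. The sum under the integral sign equals $\mathrm{Hess}\,\varphi(a,a)+\mathrm{Hess}\,\varphi(b,b)$, which is nonnegative because $\varphi$ is convex. Now consider the terms $\langle X_ku_j,X_ju_k\rangle$. The term with $j=k=0$ is $\|Df\|^2$. Those with exactly one index equal to $0$ vanish, since $f$ is holomorphic. Those with $j,k\geq1$ equal $\|X_jX_kw\|^2$. Consequently,
\[
\|Df\|\leq\|D^\dagger f+\Box w\|,\ \ \ \forall\,w\in W.
\]
By Lemma \ref{lm:density}, $\Box W$ is dense in $(A^2)^\perp$. The infimum of the right-hand side over $w$ is therefore $\|PD^\dagger f\|=\|Tf\|$.
\end{proof}

\section{Proof of Theorem \ref{th:convex}}

\begin{proof}[Proof of Theorem \ref{th:convex}]
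Suppose first that $\Omega=\mathbb{C}^n$ and $\varphi$ is admissible. Fix $z,v\in\mathbb{C}^n$, and let $D$ and $T$ be as in Theorem \ref{th:hyponormal}. For $f\in A^2(\mathbb{C}^n,\varphi)$ and $t\in\mathbb{R}$, Taylor's formula reads
\[
f(z+tv)=\sum_{m=0}^\infty\frac{t^m}{m!}(D^mf)(z)=\langle e^{tD}f,k_z\rangle=\langle f,e^{tT}k_z\rangle.
\]
Thus $k_{z+tv}=e^{tT}k_z$, and $t\mapsto\log K_{\mathbb{C}^n,\varphi}(z+tv)=\log\|e^{tT}k_z\|^2$ is convex by Lemma \ref{lm:orbit}. This settles the admissible case.

Now let $\Omega$ and $\varphi$ be arbitrary. Fix $z_0,z_1\in\Omega$ and $t\in(0,1)$. After a translation, we may assume $(1-t)z_0+tz_1=0$. Let $G\subset\subset\Omega$ be a convex domain containing $z_0$ and $z_1$. We claim that
\begin{equation}\label{eq:claim}
K_{\Omega,\varphi}(0)\leq M:=K_{G,\varphi}(z_0)^{1-t}K_{G,\varphi}(z_1)^t.
\end{equation}

The functions
\[
\psi_m(z):=\min_{\zeta\in\overline{G}}\left\{\varphi(\zeta)+m|z-\zeta|\right\},\ \ \ m=1,2,\cdots,
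\]
are convex and $m$-Lipschitz on $\mathbb{C}^n$. They increase to $\varphi$ on $\overline{G}$ and to $+\infty$ elsewhere, and $\psi_1(z)\geq|z|-C$ for some constant $C$. Let $\kappa_m$ be a smooth probability density supported in $\{|z|\leq m^{-2}\}$. Then $\varphi_m:=\psi_m*\kappa_m-1/m$ is admissible, and $\psi_m-2/m\leq\varphi_m\leq\psi_m$. In particular, $\varphi_m\leq\varphi$ on $G$, so that $K_{\mathbb{C}^n,\varphi_m}\leq K_{G,\varphi}$ on $G$ by \eqref{eq:extremal}. The admissible case now gives $K_{\mathbb{C}^n,\varphi_m}(0)\leq M$. Hence $|p(0)|^2\leq M\|p\|^2_{\mathbb{C}^n,\varphi_m}$ for every holomorphic polynomial $p$. Since $\partial G$ has measure zero, dominated convergence yields
\begin{equation}\label{eq:polynomial}
|p(0)|^2\leq M\|p\|^2_{G,\varphi}.
\end{equation}

Next, every $f\in\mathcal{O}(\Omega)$ is a limit of holomorphic polynomials in $L^2(G,\varphi)$. This is the classical Runge property of convex sets, and we recall the reason. Let $g\in L^2(G,\varphi)$ be orthogonal to these polynomials. Since $s\overline{G}\subset\overline{G}\subset\Omega$ for $s\in[0,1]$, the function
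\[
F(s):=\int_Gf(sz)\overline{g(z)}e^{-\varphi(z)}
\]
is holomorphic near $[0,1]$. Every $s$-derivative of $f(sz)$ at $s=0$ is a polynomial in $z$, so $F$ vanishes to infinite order at $0$. Thus $F(1)=0$, i.e., $g\perp f$, as required. As evaluation at $0$ is continuous on $A^2(G,\varphi)$, it follows from \eqref{eq:polynomial} that
\[
|f(0)|^2\leq M\|f\|^2_{G,\varphi}\leq M\|f\|^2_{\Omega,\varphi},\ \ \ \forall\,f\in A^2(\Omega,\varphi).
\]
This proves \eqref{eq:claim}.

Finally, let $G$ run through an increasing sequence $\{G_m\}$ of such domains with union $\Omega$. For $z\in G_1$, the numbers $K_{G_m,\varphi}(z)$ decrease to some limit $L$. By Montel's theorem, a subsequence of the corresponding extremal functions in \eqref{eq:extremal} converges locally uniformly to some $f\in\mathcal{O}(\Omega)$ with $|f(z)|^2=L$. Fatou's lemma gives $\|f\|_{\Omega,\varphi}\leq1$, so that $L\leq K_{\Omega,\varphi}(z)$. Applying this at $z_0$ and $z_1$, we obtain from \eqref{eq:claim} that
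\[
K_{\Omega,\varphi}((1-t)z_0+tz_1)\leq K_{\Omega,\varphi}(z_0)^{1-t}K_{\Omega,\varphi}(z_1)^t.\qedhere
\]
\end{proof}

\begin{remark}
The last paragraph is the usual proof of Ramadanov's theorem, which plays the same role in \cite{Xiong24}. The criteria for strict convexity in \cite{Xiong24} are deduced from Theorem \ref{th:convex} and a lower bound for the kernel, so they too become independent of Berndtsson's theorem. The Brunn-Minkowski type inequality of \cite{Xiong24} is a separate result, which we do not treat here.
\end{remark}

\end{document}
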